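\documentclass[aps,pre,notitlepage]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Second renormalization group for small currents in percolation:\\
all-order poles and the end of the multifractal spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exponent $\psi(q)$ of the $q$-th moment of the currents in a critical percolation cluster is known to two loops in $\epsilon=6-d$ for $q\ge0$. We extend the second renormalization group of Fourcade and Tremblay to negative $q$. Near $q=-1$ exactly one additional vertex becomes marginal, and the flow becomes nonlinear. Its solution gives the two leading poles of $\psi(q)$ at $q=-1$ at every order in $\epsilon$. At two loops these agree with the result of Stenull and Janssen, which is not used as input. The resummed exponent ends at a square-root branch point,
$q_c=-1+\sqrt{8\epsilon/7}-5\epsilon/6+O(\epsilon^{3/2})$,
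where the dominant exponent meets a subdominant one. Moments of lower order do not scale. We also obtain the small-current branch of the spectrum $f(\alpha)$ and the tail of the current distribution.
\end{abstract}
\maketitle

\section{Introduction}

A multifractal is described by a whole function of exponents, one for each moment of a measure. The renormalization group normally computes this function one moment at a time, and so says little about where the function ends. For the currents in a percolating resistor network \cite{rammal,arcangelis}, the end is set by the smallest currents, which control the moments of negative order.

The positive moments are well understood near six dimensions. Park, Harris and Lubensky \cite{phl} found their exponents to one loop. Fourcade and Tremblay \cite{ft} identified these exponents as the dominant eigenvalues of a linear ``second renormalization group'', driven by the first one, which governs the geometry. They anticipated subdominant exponents and left negative moments aside. Stenull and Janssen \cite{sj} then obtained the exponents to two loops for all nonnegative orders. This is the highest published order known to us.

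The negative moments have been studied with series, with arguments based on ladder-shaped clusters, and with simulations \cite{bmah,kahng,abh,bhr,bbhs}. They are expected to scale only above some order $q_c$. In two dimensions both $q_c=0$ \cite{bhr,bbhs} and $q_c<0$ \cite{abh} have been proposed. We know of no controlled calculation of $q_c$ in any dimension below six.

Here we calculate $q_c$ near six dimensions. No finite number of loops suffices, because the $n$-loop term of the exponent has a pole of order $2n-1$ at $q=-1$. We trace these poles to a single four-leg vertex and add that vertex to the second renormalization group. The enlarged flow determines the leading and next-to-leading poles at all orders, Eq.~(\ref{series}). It has two fixed points, whose merger gives $q_c$, Eq.~(\ref{qc}).

Two of the ideas involved come from other fields. Sums of double logarithms lead to quadratic equations for anomalous dimensions in quantum chromodynamics \cite{qcd}, and the merger of two fixed points is a known way of losing scale invariance \cite{kaplan}. Our derivation is one in renormalized perturbation theory, like those of Refs.~\cite{phl,ft,sj}. It is not a rigorous theorem about lattice percolation.

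Section II recalls the phenomenology. Section III locates the singularities of the diagrams, and Sec.~IV derives and solves the flow equations. The consequences are discussed in Sec.~V. The appendices contain the bounds on a general diagram and the integrals.

\section{Phenomenology of small currents in percolation}

Let a unit current enter a critical cluster at $x$ and leave it at $x'$, with $L=|x-x'|$. The moments of the bond currents are
\begin{equation}
M_q(L)=\Big\langle\sum_{\text{bonds}}|i|^q\Big\rangle\sim L^{\psi(q)/\nu}.
\end{equation}
The average is over configurations that connect the terminals, and bonds without current are left out. For $q=2l$ with $l$ a positive integer, $M_q$ is proportional to the $l$-th noise cumulant, and $\psi(2l)$ is the exponent $\psi_l$ of Refs.~\cite{phl,ft,sj}. In particular $\psi(2)=\phi$ is the resistance exponent. The limit $\psi(\infty)=1$ counts the red bonds, which carry the whole current \cite{coniglio}. If the density of small currents behaves as $P(i)\sim i^{b-1}$, then $q_c=-b$.

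Throughout we write
\begin{equation}
\delta=1+q,\qquad u=2\epsilon/7 .
\end{equation}
In these variables the result of Ref.~\cite{sj} reads
\begin{equation}
\psi(q)=1+\frac{u}{\delta(1+\delta)}
+u^2\,\frac{Q(q/2)-168\,\delta^2(1+\delta)^2\,[\gamma_E+\Psi(\delta)]}{126\,\delta^3(1+\delta)^3}+O(u^3),
\label{twoloop}
\end{equation}
where $\gamma_E$ is Euler's constant, $\Psi$ is the digamma function, and
\begin{equation}
Q(l)=313+3327\,l+12448\,l^2+16608\,l^3+7048\,l^4 .
\end{equation}
The two-loop term is as large as the one-loop term when $\delta\sim\sqrt u$. This is the region we must resum.

A current can be small for two reasons. The bond may lie on a long detour around a short piece of the backbone, or it may lie in a nearly balanced Wheatstone bridge. We shall find that detours give the leading poles and that bridges enter at the next order.

\section{Field theory for moments of real order}

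\subsection{Feynman rules}

We use the cubic field theory of Ref.~\cite{phl} in the form given to it in Refs.~\cite{sjo,sj}. Each line $e$ of a two-leg diagram $G$ has a Schwinger parameter $s_e$, which we call its length. Each line is either conducting or insulating, and an insulating line carries a factor $-1$. The conducting lines form a network $H$ with resistances $s_e$, and a unit current is fed through the external legs. One conducting line $a$ is marked. Up to its symmetry factor, an $n$-loop diagram contributes
\begin{equation}
u^n\,(-1)^{|G\setminus H|}\int\prod_e ds_e\;U_G^{-d/2}\,E_G\;s_a\,|i_a|^q
\label{rule}
\end{equation}
to the product of $M_q$ and the connection probability. Here $U_G$ is the usual Symanzik polynomial, $E_G\le1$ is the exponential containing the mass and the external momentum, and $i_a$ is the current in $a$. It suffices to consider one-particle irreducible diagrams.

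The coupling is the square of the cubic vertex divided by $(4\pi)^3$, which is twice the $g$ of Ref.~\cite{ft}. Its fixed-point value is $u+O(u^2)$, and the difference will not matter at our accuracy. The anomalous dimension of the field is $\eta=-u/6+O(u^2)$.

The rule (\ref{rule}) is derived in Ref.~\cite{sj} for even positive $q$. With a cutoff and a finite correlation length, each order of perturbation theory defines a finite signed measure for $|i|$ on $(0,1]$. Such a measure is fixed by its even moments \cite{six}. The same rule therefore holds for real $q$, with the terms where $i_a$ vanishes identically left out.

\subsection{Origin of the singularities at $q=-1$}

For $-1<q<0$, the integral (\ref{rule}) can become large in two ways: $i_a$ may change sign, or some lengths may be much smaller than others. Appendix A proves the following two statements.

(i) \emph{Changes of sign.} Confine each length to a factor of two. If $H$ has $m\ge1$ loops, the integral over this cell grows at most as $\delta^{-(m-1)}$ when $\delta\to0$. The bound is uniform in the cell, once the powers of the length ratios described in (ii) are factored out.

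(ii) \emph{Separation of scales.} Let a connected subdiagram $\gamma$ with $N$ legs shrink by a factor $\lambda$. In six dimensions its contribution is bounded by $\int\lambda^{\Omega}\,d\lambda/\lambda$, with
\begin{equation}
\Omega=N-3+\theta+qk,\qquad 0\le k\le\lfloor N/2\rfloor-1 .
\label{degree}
\end{equation}
Here $\theta=1$ if $\gamma$ contains the marked line, and $\theta=0$ otherwise. The bounds multiply for nested or disjoint subdiagrams. At $q=-1$ one has $\Omega>0$ except in four cases. Three of them are the usual ones: unmarked subdiagrams with two or three legs, and marked subdiagrams with two legs. The fourth is an unmarked subdiagram with four legs that separates $a$ from the terminals in $H$. For this one $\Omega=\delta$.

We call the new subdiagram a \emph{junction}. Two of its legs, the inputs, lead to the terminals. The other two, the outputs, lead to $a$. A current $I$ through the inputs induces an electromotive force $ZI$ between the outputs, where $Z$ is the transfer resistance of $\gamma$. When $\gamma$ is small, to leading order,
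\begin{equation}
U_G=U_\gamma\,U_{G/\gamma},\qquad |i_a|^q=|I|^q\,|Z|^q\,|J|^q .
\label{factor}
\end{equation}
Both $I$ and $J$ are evaluated with $\gamma$ shrunk to a point, and $J$ is the current in $a$ per unit electromotive force. A small junction therefore acts as a local four-leg vertex, whose strength is the integral of $|Z|^q$ over $\gamma$.

The simplest junction is one short line of length $\tau$, with an input and an output at each end. It has $Z=\tau$ and strength $u\int d\tau\,\tau^q$. Although it is a tree diagram, it diverges logarithmically at $q=-1$.

For fixed $q>-1$ there is no new divergence. Each coefficient of the $\epsilon$ expansion, including those in Eq.~(\ref{twoloop}), thus continues analytically down to $q=-1$.

\subsection{Chains of rings}

Consider the diagrams built from these simplest junctions alone. The terminals are joined by a line of length $T_0\sim L^2$. A ring of length $T_1$ is attached across a segment $\tau_1$ of this line, a second ring $T_2$ across a segment $\tau_2$ of the first ring, and so on. The mark lies on the last ring.

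Suppose that $\tau_j\ll T_{j-1},T_j$. The segment $\tau_j$ has $T_{j-1}$ possible positions. The ring has weight $uT_j^{-3}$ and reduces the current by $\tau_j/T_j$. The mark supplies the length of the last ring. Relative to the diagram without rings, the weight is
\begin{equation}
\prod_j u\,\frac{d\tau_j}{\tau_j}\,\frac{dT_j}{T_j}\Big(\frac{\tau_j}{T_j}\Big)^{\delta},
\qquad 1<\tau_j<\min(T_{j-1},T_j).
\end{equation}
Each ring brings two logarithms. With $t=\ln T_0$, the sum $F(t)$ over all chains obeys
\begin{equation}
F(t)=1+u\int_0^t dt'\int_{t'}^\infty dt''\,e^{-\delta(t''-t')}F(t'') .
\label{chain}
\end{equation}
Differentiation gives $F''-\delta F'+uF=0$. All terms of the sum are positive, so the sum is the smallest positive solution of Eq.~(\ref{chain}). For $\delta\ge2\sqrt u$ it is
\begin{equation}
F(t)=\exp\Big[\frac t2\Big(\delta-\sqrt{\delta^2-4u}\Big)\Big].
\label{F}
\end{equation}
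For $\delta<2\sqrt u$ every solution oscillates, and the sum diverges. We show next that no other diagram contributes at this order, and we compute the first correction.

\section{Renormalization group approach}

\subsection{Flow equations of the second renormalization group}

Let $\Lambda=e^t$ be the lower cutoff on the lengths $s_e$, so that $t$ is twice the logarithm of a distance. Let $v$ be the field conjugate to the mark. Let $h$ be the strength of the junction vertex, made dimensionless with the distance and the resistance that correspond to the cutoff.

A junction vertex may appear only where it separates the mark from the terminals. An unmarked subdiagram that contains one has at least four legs. Hence $h$ renormalizes neither the geometric couplings nor the resistance, and the first renormalization group is unchanged. Since there is only one mark, the second renormalization group has the form
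\begin{equation}
\frac{dh}{dt}=\beta(h),\qquad \frac{d\ln v}{dt}=\frac1{2\nu}+\Gamma(h).
\end{equation}
At a fixed point $h_*$ it gives
\begin{equation}
\psi(q)=1+2\nu\,\Gamma(h_*).
\label{psiGamma}
\end{equation}

The terms without cubic vertices can be found exactly in six dimensions, because their diagrams are chains of independent rings. A ring of length $T$ carries its incoming junction and one further insertion, which is either the next junction or the mark. In both cases its weight is
\begin{equation}
\int dT\;T^{-3}\,T^{-q}\,T=\int\frac{dT}{T}\,T^{-\delta}.
\end{equation}
Write $h=h_0\Lambda^{-\delta}$ and eliminate the rings with $\Lambda<T<\Lambda e^{dt}$. This adds $h_0^2\Lambda^{-\delta}dt$ to $h_0$ and multiplies $v$ by $1+h_0\Lambda^{-\delta}dt$. Thus
\begin{equation}
\beta=-\delta h+h^2,\qquad \Gamma=h\qquad(u=0).
\label{uzero}
\end{equation}
Eliminating the short lines $\tau$ in the same shell adds $u\Lambda^\delta dt$ to $h_0$, and so adds $u$ to $\beta$.

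Now consider a general term $u^ph^j$ of $\beta$ or $\Gamma$, with $p\ge1$. It comes from diagrams with $j$ junction vertices and at most $2p$ cubic vertices, since explicit factors $\epsilon=7u/2$ also count as powers of $u$. The overall scale of these diagrams is fixed by the cutoff, and their subdivergences are subtracted.

We use here the standard principle of renormalization theory that, after these subtractions, the sum over relative scales converges as power counting indicates \cite{weinberg}. This is the one general principle that we take over without proof. By statement (ii), the convergence is uniform as $\delta\to0$, because the junctions are now among the subtracted parts. The only remaining singularities are those of statement (i).

By Eq.~(\ref{factor}), the junction vertices split the current into factors, one for each conducting network between consecutive junctions. Cut such a network at its incoming junction. It becomes a two-terminal network, and the current per unit electromotive force is the current per unit input divided by a positive resistance. Statement (i) therefore applies to each factor. A two-terminal network with $2m$ cubic vertices has at most $m$ loops, so the networks have at most $p$ loops in all. The same holds for the subtraction terms, which are diagrams of the same kind. Consequently
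\begin{equation}
\text{coefficient of }u^ph^j=O\big(\delta^{-(p-1)}\big),\qquad p\ge1 .
\label{polebound}
\end{equation}

Assign weight one to $\delta$ and $h$, and weight two to $u$. In the region of interest a term of weight $W$ is of order $\epsilon^{W/2}$. By Eq.~(\ref{polebound}), the term $u^ph^j$ has weight at least $p+j+1$. Only finitely many terms occur at each weight.

The bound (\ref{polebound}) is preserved under products and substitutions. We may therefore take $\Gamma$ itself as the definition of $h$, which leaves Eq.~(\ref{uzero}) unchanged. Listing all terms of weight three or less, we obtain
\begin{equation}
\Gamma=h,\qquad
\beta=u-\delta h+h^2+u\Big(c_1\delta+c_2h+c_3\frac u\delta\Big)+(\text{weight}\ge4).
\label{beta}
\end{equation}
The terms of weight two come from short lines and rings only. This shows that the chains of Sec.~III\,C give the complete leading order. The next order depends on just three numbers.

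\subsection{Determination of the constants}

At fixed $\delta$ and small $u$, the stable zero of $\beta$ is
\begin{equation}
h_-=\frac u\delta\,[1+c_1\delta+O(\delta^2)]+O(u^2).
\end{equation}
The one-loop exponent, rederived in Eq.~(\ref{mark}), requires $h_-=u/[\delta(1+\delta)]+O(u^2)$. Hence $c_1=-1$.

A deviation of $h$ from $h_-$ decays with distance as $L^{-\omega}$, where
\begin{equation}
\frac\omega2=-\beta'(h_-)=\delta-\frac{2u}\delta-(2c_1+c_2)u+O(u\delta,u^2).
\end{equation}
The one-loop renormalization of the junction vertex, carried out in Appendix B, gives
\begin{equation}
\frac\omega2=\delta+\Big(\frac{13}{12}-\frac q3\Big)u-\frac{2u}{\delta(1+\delta)}+O(u^2).
\label{omega}
\end{equation}
As $\delta\to0$ the constant multiplying $u$ is $17/12+2$. Hence $c_2=-17/12$.

Finally, $c_3$ is the residue from the junctions with four cubic vertices whose transfer resistance changes sign. There is only one such junction, the Wheatstone bridge. Its integral, Eq.~(\ref{bridge}), gives $c_3=1$. The flow equation is therefore
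\begin{equation}
\frac{dh}{dt}=h^2-\Big(\delta+\frac{17}{12}u\Big)h+u\Big(1-\delta+\frac u\delta\Big)+(\text{weight}\ge4).
\label{flow}
\end{equation}

\subsection{Fixed points and eigenvalues}

The zeros of Eq.~(\ref{flow}) are
\begin{equation}
h_\pm=\frac12\Big(\delta+\frac{17}{12}u\pm\sqrt D\Big),\qquad
D=\delta^2-4u+\frac{41}6u\delta-\frac{4u^2}\delta ,
\label{roots}
\end{equation}
up to terms of weight three outside the root and weight four in $D$. Any flow that starts below $h_+$ ends at $h_-$. Since $2\nu=1+O(u)$, Eq.~(\ref{psiGamma}) gives $\psi=1+h_-$ up to terms of weight three. With $w=(1-4u/\delta^2)^{1/2}$, the terms of weight one and two are
\begin{equation}
\psi(q)=1+\frac\delta2(1-w)+u\Big(\frac{17}{24}-\frac{35}{24\,w}-\frac w4\Big)+\cdots .
\label{resummed}
\end{equation}

Let $C_n=\binom{2n}{n}/(n+1)$ be the Catalan numbers. Expanding Eq.~(\ref{resummed}) in $u$, we find that for every $n\ge2$ the $n$-loop term of $\psi(q)$ is
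\begin{equation}
\boxed{\;\Big(\frac{2\epsilon}7\Big)^n\left\{\frac{C_{n-1}}{(1+q)^{2n-1}}
-\frac{\frac{35}{24}\binom{2n-2}{n-1}-\frac12C_{n-2}}{(1+q)^{2n-2}}
+O\big((1+q)^{3-2n}\big)\right\}.\;}
\label{series}
\end{equation}
The first few orders are
\begin{equation}
\psi=1+u\Big(\frac1\delta-1\Big)+u^2\Big(\frac1{\delta^3}-\frac{29}{12\,\delta^2}\Big)
+u^3\Big(\frac2{\delta^5}-\frac{33}{4\,\delta^4}\Big)
+u^4\Big(\frac5{\delta^7}-\frac{169}{6\,\delta^6}\Big)+\cdots,
\label{first}
\end{equation}
where less singular terms are omitted in each bracket.

The two fixed points merge when $D=0$, that is at $\delta=2\sqrt u-35u/12+O(u^{3/2})$. There $h_\pm=\sqrt u-3u/4+O(u^{3/2})$. In terms of $\epsilon$,
\begin{equation}
\boxed{\;q_c=-1+\sqrt{\frac{8\epsilon}7}-\frac56\,\epsilon+O(\epsilon^{3/2}),\qquad
\psi(q_c)=1+\sqrt{\frac{2\epsilon}7}-\frac3{14}\,\epsilon+O(\epsilon^{3/2}).\;}
\label{qc}
\end{equation}

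Higher orders move this point without changing its nature. To see this, set $\delta=\sqrt u\,\tilde\delta$ and $h=\sqrt u\,\tilde h$. Then $\beta/u=1-\tilde\delta\tilde h+\tilde h^2+O(\sqrt u)$. At $\tilde\delta=2$, $\tilde h=1$, both the first derivative in $\tilde\delta$ and the second derivative in $\tilde h$ are nonzero. The merger therefore persists order by order in $\sqrt u$, and
\begin{equation}
\psi(q_c)-\psi(q)\propto(q-q_c)^{1/2}.
\end{equation}

Below $q_c$ the function $\beta$ is positive for all $h$ of order $\sqrt u$, and the flow runs away. At leading order this runaway is the divergence of the positive sum in Eq.~(\ref{chain}). Since $|i|\le1$, moments of still lower order are larger and do not scale either.

\subsection{Comparison with the two-loop result}

We have not used the two-loop term of Eq.~(\ref{twoloop}), so it provides a test. One has $Q(-1/2)=126$ and $Q'(-1/2)=-189$, while $\gamma_E+\Psi(\delta)=-1/\delta+O(\delta)$. The two-loop term is thus
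\begin{equation}
u^2\,\frac{126-\frac{189}2\delta+168\,\delta+O(\delta^2)}{126\,\delta^3(1+\delta)^3}
=u^2\Big[\frac1{\delta^3}-\frac{29}{12\,\delta^2}+O\Big(\frac1\delta\Big)\Big].
\end{equation}
Both coefficients agree with Eq.~(\ref{first}). In our calculation the second one equals $2c_1+c_2+c_3=-2-\frac{17}{12}+1$, so the test involves all three constants.

\section{Discussion}

\subsection{Distribution of small currents}

Let $n(Y)\,dY$ be the mean number of bonds with $Y=\ln(1/|i|)$ in the interval $dY$. Then $M_q$ is the Laplace transform of $n(Y)e^{Y}$ with respect to $\delta$. Inverting Eq.~(\ref{F}) \cite{as} gives, for $Y>0$ and $t=2\ln L$,
\begin{equation}
n(Y)=M_\infty\,e^{-Y}\,\frac{\sqrt u\;t}{\sqrt{Y(Y+t)}}\;I_1\Big(2\sqrt{uY(Y+t)}\Big).
\label{bessel}
\end{equation}
Here $M_\infty$ is the number of red bonds and $I_1$ is a modified Bessel function. This is the leading-order distribution for $Y$ and $t$ of order $u^{-1/2}$. For large $Y$ it takes the form
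\begin{equation}
P(i)\propto i^{\,b-1}\,[\ln(1/i)]^{-3/2},\qquad b=-q_c .
\end{equation}
The power $-3/2$ reflects the square-root singularity. Note that $b$ departs from the value $1$, which a single detour or a single bridge would give, already at order $\sqrt\epsilon$.

Let $L^{f(\alpha)}$ be the mean number of bonds with $|i|\sim L^{-\alpha}$, so that $f(\alpha)=\min_q[\psi(q)/\nu+q\alpha]$. We have $\psi/\nu=1/\nu+2h_-$, with $1/\nu=2-5u/6+O(u^2)$. At leading order the minimum lies at $w=1/(1+\alpha)$. The next order follows by evaluating the terms of weight two at that point. For fixed $\alpha>0$,
\begin{equation}
f(\alpha)=2-\alpha+2\sqrt{u\,\alpha(\alpha+2)}
-u\Big[\frac73+\frac{35}{12}\alpha+\frac1{2(1+\alpha)}\Big]+O(u^{3/2}).
\end{equation}
For large $\alpha$ this approaches the straight line $\psi(q_c)/\nu+q_c\alpha$. Near six dimensions the small-current branch of the spectrum is therefore not flat.

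\subsection{Dominant and subdominant exponents}

Fourcade and Tremblay observed that a rescaling of the voltages shifts the eigenvalue of $v$ at will. For this reason they called the multifractal exponents dominant and avoided the word relevant \cite{ft}.

The coupling $h$ is different, because it is built from a ratio of resistances and is unaffected by that rescaling. It is irrelevant in the ordinary sense, and it produces a subdominant term in $M_q$ of relative size $L^{-\omega}$. This term is additional to the usual geometric corrections to scaling. For fixed $-1<q<0$ the exponent $\omega$ is given by Eq.~(\ref{omega}). Near the end of the spectrum it is $\omega=2\sqrt D$. The spectrum ends exactly where the subdominant term catches up with the dominant one.

\subsection{Observability}

Let the correlation length $\xi$ be finite, and take $L\sim\xi$. Rings longer than $e^\ell$, with $\ell=2\ln\xi$, are then absent. The upper limit $\infty$ in Eq.~(\ref{chain}) becomes $\ell$, which imposes $F'(\ell)=0$. The solution is
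\begin{equation}
F(\ell)=\frac{e^{\delta\ell/2}}{\cos\kappa\ell+(\delta/2\kappa)\sin\kappa\ell},\qquad \kappa^2=u-\delta^2/4 .
\end{equation}
For $\sqrt u\,\ell\gg1$ it first diverges at $\delta\simeq2\sqrt u-\pi^2/(\sqrt u\,\ell^2)$. The threshold thus approaches its limit only as $1/\ln^2\xi$.

The two-dimensional data of Ref.~\cite{bbhs} extrapolate to $b=0$ if the corrections go as $1/\ln L$, and to $b\simeq0.10$ if they go as $1/\ln^2L$. Our calculation shows how the second kind of correction can arise, but it does not settle the two-dimensional question. Indeed, the two corrections to $q_c$ in Eq.~(\ref{qc}) are already comparable at $\epsilon=1$, and we claim no numerical accuracy in low dimensions.

Equation (\ref{qc}) is the threshold of the critical continuum theory. A particular lattice enters through the initial value of $h$ and through the approach of the cubic coupling to its fixed point. Microscopic ladders of the kind considered in Refs.~\cite{bmah,kahng,abh} may start the flow above $h_+$, and its moments would then fail at some $q>q_c$. They cannot restore scaling below $q_c$, where the fixed point no longer exists. For lattice models our result is thus an upper bound, $b\le-q_c$, attained when the short-distance flow stays in the basin of $h_-$.

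\section{Conclusion}

For negative moments the second renormalization group needs one more coupling, the strength of a junction that feeds a long detour from a short piece of backbone. Power counting shows that no other coupling is needed near $q=-1$. Three low-order calculations then fix the two leading poles of the multifractal exponent at every loop order, in agreement with the known two-loop term. The resummed exponent ends at a branch point a distance of order $\sqrt\epsilon$ above $q=-1$. This point determines both the range of the multifractal description and the tail of the current distribution.

\appendix

\section{Bounds on a general diagram}

We take $-1<q<0$ and $d=6$, and keep only the component of $H$ that contains the terminals. For a spanning tree $\mathcal T$ of $H$, let $\mu_{\mathcal T}$ be the product of the $s_e$ over the lines of $H$ not in $\mathcal T$. Kirchhoff's formula \cite{bollobas} states that
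\begin{equation}
i_a=\frac K{U_H},\qquad U_H=\sum_{\mathcal T}\mu_{\mathcal T},\qquad K={\sum_{\mathcal T}}'\pm\mu_{\mathcal T}.
\end{equation}
The primed sum runs over the trees whose path from $x$ to $x'$ uses $a$. The sign is the direction in which the path crosses $a$. We divide the integration domain into cells $\sigma_e\le s_e\le2\sigma_e$, with each $\sigma_e$ a power of two.

\subsection{Changes of sign}

Let $H$ have $m\ge1$ loops. We claim that, for every tree $\mathcal T$ occurring in $K$, the mean over a cell satisfies
\begin{equation}
\overline{|K|^q}\le(2/\delta)^{m-1}\,\mu_{\mathcal T}(\sigma)^q .
\label{cell}
\end{equation}

Choose one of the $m$ lines $e$ outside $\mathcal T$, and write $K=s_eK'+K''$. Here $K'$ is the polynomial $K$ of the network with $e$ deleted, and $\mathcal T$ still occurs in it. The integral of $|s-s_0|^q$ over an interval is largest when the interval is centered on $s_0$. Hence
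\begin{equation}
\frac1{\sigma_e}\int_{\sigma_e}^{2\sigma_e}ds_e\,|s_eK'+K''|^q\le\frac2\delta\,|\sigma_eK'|^q .
\end{equation}
After $m-1$ such steps the network has a single loop. In a network with one loop, all paths between the terminals that use $a$ cross it in the same direction. The remaining polynomial therefore has terms of one sign, and its modulus is at least the length of the last line outside $\mathcal T$. This proves Eq.~(\ref{cell}).

Within a cell, $U_G$ and $U_H$ equal their largest monomials up to factors that depend only on the diagram. Statement (i) follows.

\subsection{Separation of scales}

Order the lines by increasing $\sigma_e$, breaking ties arbitrarily \cite{weinberg}. Let $\gamma$ run over the sets formed by the $j$ shortest lines, and let $\lambda_\gamma\le1$ be the ratio of the $j$-th length to the next one. We compute the power of $\lambda_\gamma$ in the bound on a cell. It is a sum over the connected components of $\gamma$.

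Consider a component with $V$ vertices, $E$ lines and $N$ legs. Then $3V=2E+N$, and the component has $E-V+1$ loops. The measure and the factor $U_G^{-3}$ give the power $E-3(E-V+1)=N-3$. The factor $s_a$ gives $\theta$.

It remains to bound $|i_a|^q$. Let $\mathcal P$ be any self-avoiding path in $H$ from $x$ to $x'$ through $a$. Complete it to a spanning tree $\mathcal T_{\mathcal P}$ by adding the lines of $H$ in order of increasing length, skipping those that would close a loop. The same construction, started from the empty set, gives the tree $\mathcal T_0$ with the largest monomial in $U_H$.

Write $\gamma_H=\gamma\cap H$, and let the rank of a set of lines be the size of its largest forest. By construction,
\begin{equation}
|\mathcal T_0\cap\gamma|=\operatorname{rank}\gamma_H,\qquad
|\mathcal T_{\mathcal P}\cap\gamma|=\operatorname{rank}(\gamma_H\cup\mathcal P)-|\mathcal P\setminus\gamma| .
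\end{equation}
The power of $\lambda_\gamma$ in $\mu_{\mathcal T_{\mathcal P}}/\mu_{\mathcal T_0}$ is the difference $k_{\mathcal P}$ of these two numbers. This difference is the number of independent loops that $\mathcal P$ forms when each component of $\gamma_H$ is shrunk to a point. Equivalently, it is the number of times that $\mathcal P$ returns to a component of $\gamma_H$ that it has already left.

Each visit uses two legs. A component of $\gamma$ with $N$ legs therefore contributes at most $\lfloor N/2\rfloor-1$ to $k_{\mathcal P}$.

Equation (\ref{cell}) holds for every $\mathcal T_{\mathcal P}$, so we may take the geometric mean of these bounds over all $\mathcal P$. The integral over a cell is then at most a constant times
\begin{equation}
\delta^{-(m-1)}\prod_\gamma\lambda_\gamma^{\Omega(\gamma)} .
\end{equation}
Here $\Omega(\gamma)$ is the sum of Eq.~(\ref{degree}) over the components of $\gamma$, with $k$ the average of $k_{\mathcal P}$ over the paths. The bound holds for all the scale ratios at once.

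\subsection{The divergent subdiagrams}

Set $q=-1$. If $\gamma$ is marked, then $\Omega\ge\lceil N/2\rceil-1$, which is positive unless $N=2$. If $\gamma$ is unmarked, then $\Omega\ge\lceil N/2\rceil-2$, which is positive unless $N\le4$. The unmarked cases $N=2$ and $N=3$ have $k=0$. They are the self-energy and vertex parts of the ordinary resistor network.

For $N=4$ we have $\Omega=1-k$. This vanishes only if every path $\mathcal P$ visits the same component of $\gamma_H$ twice, using all four legs. In that case join the terminals by an extra line $e_0$, and shrink that component to a point.

A cycle through both $e_0$ and $a$ in the shrunk network would lift to a path $\mathcal P$ that visits the component at most once. So there is no such cycle, and by Menger's theorem a single vertex separates $e_0$ from $a$. No vertex did so before the shrinking, so it must be the shrunk point. Since $\mathcal P$ passes through this point to reach $a$ and again to return, two legs lie on each side.

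Thus $\gamma$ is a junction, with $k=1$ and $\Omega=1+q=\delta$. This completes the proof of statement (ii).

\section{One-loop integrals}

\subsection{The mark}

Join two legs of a local vertex by a rung of length $s_3$, attached at distances $s_1$ and $s_2$ from the vertex. With $S=s_1+s_2+s_3$ and $z=s_3/S$, the weight of this triangle is
\begin{equation}
u\int\frac{ds_1\,ds_2\,ds_3}{S^3}=u\int\frac{dS}S\int_0^1dz\,(1-z).
\end{equation}
An insulating rung therefore contributes $-u/2$ per unit $t$. A conducting rung reduces the current through the vertex by the factor $z$, and contributes
\begin{equation}
u\int_0^1dz\,(1-z)\,z^q=\frac u{\delta(1+\delta)} .
\end{equation}
Each leg has dimension $\Delta=(d-2+\eta)/2$. For the mark, which has two legs,
\begin{equation}
\frac{\psi(q)}\nu=d-2\Delta+2\Big[\frac u{\delta(1+\delta)}-\frac u2\Big]
=2-\frac56u+\frac{2u}{\delta(1+\delta)} .
\label{mark}
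\end{equation}
This is the result of Refs.~\cite{phl,ft}. It gives $1/\nu=2-5u/6$ and $\phi/\nu=2-2u/3$.

\subsection{The junction vertex}

The junction has four legs and carries the $q$-th power of a resistance. Resistances scale as $L^{\phi/\nu}$. Before the triangles are included, a perturbation of $h$ therefore decays with the exponent $4\Delta-d+q\phi/\nu$.

An insulating rung can join any of the six pairs of legs, which gives $-3u$ per unit $t$. A conducting rung between the two inputs reduces the input current by $z$. A conducting rung between the two outputs reduces the electromotive force seen from outside by the same factor. Each of these contributes $u/[\delta(1+\delta)]$.

A conducting rung from an input to an output does not contribute, since the vertex would no longer separate the mark from the terminals. For the same reason, two legs cannot be merged at a cubic vertex. Altogether,
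\begin{equation}
\omega=4\Delta-d+q\,\frac\phi\nu-2\Big[\frac{2u}{\delta(1+\delta)}-3u\Big].
\end{equation}
With $4\Delta-d=2-\epsilon+2\eta=2-23u/6$, this is Eq.~(\ref{omega}).

\subsection{The bridge}

Consider a junction with four cubic vertices. By statement (i) it can have a pole only if its loop is conducting. The possibilities are a bubble inserted in the short line, a triangle at one end of the short line, and a box.

For the bubble, $Z$ is a series--parallel resistance. For the triangle, the star--triangle transformation shows that $Z$ is the short line plus one arm of the star. For the box with adjacent inputs, $Z$ is the product of two opposite sides divided by the perimeter. In these three cases $Z$ has a fixed sign.

There remains the box whose inputs and outputs alternate. Let its two branches between the inputs have lengths $A$ and $B$, with the outputs at fractions $z$ and $z'$ along them. Then
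\begin{equation}
Z=\frac{AB}{A+B}\,(z-z').
\end{equation}
Exchange of the branches gives a symmetry factor $1/2$ relative to the single short line. We use $\int_0^1\!\int_0^1|z-z'|^q\,dz\,dz'=2/[\delta(1+\delta)]$ and set $A=yS$, $B=(1-y)S$. The strength of the bridge is
\begin{equation}
\frac{u^2}2\int\frac{dA\,dB\;AB}{(A+B)^3}\int_0^1\!\!\int_0^1dz\,dz'\,|Z|^q
=\frac{u^2}{\delta(1+\delta)}\int_0^1dy\,[y(1-y)]^\delta\int dS\,S^{q}.
\label{bridge}
\end{equation}
The single short line has strength $u\int d\tau\,\tau^q$ and adds $u$ to $\beta$. The bridge therefore adds $u^2/\delta+O(u^2)$. Taking $\Gamma$ as the definition of $h$ does not change this term, so $c_3=1$.

\end{document}
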